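\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\de}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\dn}{d_{\nabla}}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1}. }{\unskip\nobreak\hfill$\Box$\par\smallskip}

\begin{document}
\title{$F$-manifolds and integrable systems\\ of hydrodynamic type: the non-cyclic case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every analytic $F$-manifold with unity and compatible connection carries a family of commuting flows depending on $n$ functions of one variable, whatever its tangent algebras are. Neither analyticity nor the unity can be dropped. More generally, we characterize by two tensorial conditions the jointly cyclic sets of commuting flows that are solvable by the generalized hodograph method. At generic points these all come from $F$-manifolds if $n\le4$, but not if $n\ge5$. We also give an integrability criterion for a class of single systems of arbitrary Jordan type.
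\end{abstract}

\section{Introduction}

The theory of Dubrovin, Novikov and Tsarev \cite{dn89,ts91} reduces the solution of an integrable diagonal system of hydrodynamic type
\beq\label{sys}
u^i_t=V^i_j(u)\,u^j_x,\qquad i=1,\dots,n,
\eeq
to a linear problem, that of finding its symmetries. Lorenzoni, Pedroni and Raimondo \cite{LPR} recast this theory in terms of the $F$-manifolds of Hertling and Manin \cite{HM}. They call \emph{$F$-manifold with compatible connection} a manifold $M$ with a commutative associative product $X\circ Y=c(X,Y)$ on the tangent spaces and a torsionless connection $\nabla$, with curvature $R$, such that
\beq\label{scc}
(\nabla_Yc)(X,Z)=(\nabla_Zc)(X,Y),
\eeq
\beq\label{3rc}
\cyc Y_1\circ R(Y_2,Y_3)X=0 .
\eeq
Here and below the sum runs over the cyclic permutations of $1,2,3$. They show that the solutions $X$ of
\beq\label{adm}
Z\circ\nabla_YX=Y\circ\nabla_ZX\qquad\text{for all }Y,Z
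\eeq
define commuting flows $u_t=X\circ u_x$. They also show that, \emph{if canonical coordinates exist}, then \eqref{3rc} is Tsarev's compatibility condition, so that these flows depend on $n$ functions of one variable.

The assumption on the product has since been weakened. Lorenzoni, Perletti and van Gemst \cite{LPvG1,LPvG2} treated regular $F$-manifolds. Arsie and Lorenzoni \cite{AL1} treated \emph{cyclic} ones, whose tangent algebras have a single generator. They attached a natural connection to the system and, in the analytic case, obtained the symmetries, the hodograph method, and an extension of S\'evennec's theorem \cite{Sev} relating integrability to conservation laws. In \cite{AL2} they proved the conjecture of Bolsinov, Konyaev and Matveev \cite{BKM1} that an integrable $\mathfrak{gl}$-regular operator (one having a cyclic vector) has zero Haantjes tensor. Together with \cite{BKM3}, this shows that such a system comes from an $F$-manifold near generic points.

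All these results require one operator with a cyclic vector. This excludes algebras as simple as $\R[y,z]/(y^2,z^2)$, and the Jacobi algebra of every singularity of corank at least two. Beyond this setting, conservation laws have been constructed for analytic Frobenius algebras of mutual symmetries \cite{BKM2}. Problem 61 of \cite{BKM4} asks for an extension of the theory to the non-cyclic case, and for conditions under which a system can be reduced to a linear one and solved by the hodograph method.

The aim of this paper is to give such an extension. We consider commuting flows $V_1,\dots,V_k$ which are only \emph{jointly} cyclic, so that the algebra they generate can be any commutative algebra with unity. This is the least one must assume in order to exchange dependent and independent variables on $M$. Indeed, all the first derivatives of a joint solution are obtained by applying the algebra to $u_x$.

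In Section 2 we prove that such flows commute if and only if a torsionless connection makes all the $V_j$ closed (Theorem \ref{thm:conn}). For $k=1$ the connection is found in \cite{AL1,AL2} by a dimension count. For $k>1$ the equations are overdetermined and a different argument is needed. In Section 3 we isolate the condition that replaces the existence of Riemann invariants, and we extend the theorem of \cite{AL2} on the Haantjes tensor. Section 4 contains the main result, Theorem \ref{thm:main}: in the analytic case, integrability and solvability by the hodograph method are both equivalent to the vanishing of two tensors. The use of iterated Cauchy--Kovalevskaya problems there follows \cite{AL1}.

In Section 5 we deduce that the theorem of \cite{LPR} holds on every analytic $F$-manifold with unity and compatible connection (Theorem \ref{thm:F}). We then show that its converse holds at generic points exactly when $n\le4$ (Theorem \ref{thm:four}). Section 6 deals with systems having no cyclic vector at all. We give a necessary and sufficient condition for a single operator, of any Jordan type, that takes values in a constant algebra (Theorem \ref{thm:single}). Single operators that are not of this form, and are not given as part of a jointly cyclic system, are the part of Problem 61 that we leave open. Finally, in Section 7, three examples show that the bound $n\le4$, the analyticity and the unity are all needed.

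\section{Commutativity of the flows}

All statements are local and all connections are torsionless. The data are smooth unless they are declared to be (real) analytic. An \emph{operator} is a $(1,1)$-tensor field $K$, and its \emph{flow} is $u_t=Ku_x$. A \emph{symmetry} of $K$ is an operator whose flow commutes with that of $K$. We set
$$\dn K(Y,Z)=(\nabla_YK)Z-(\nabla_ZK)Y .$$
The following criterion is known \cite{LPvG1}.

\begin{lem}\label{lem:comm}
Let $\nabla$ be any connection. The flows of $K$ and $L$ commute if and only if $KL=LK$ and, for all $Z$,
\beq\label{comm}
\dn K(LZ,Z)-\dn L(KZ,Z)=0 .
\eeq
If $KL=LK$, the left-hand side of \eqref{comm} does not depend on $\nabla$.
\end{lem}

\begin{pf}
Put $u_t=Ku_x$, $u_\tau=Lu_x$ and $Z=u_x$. Then
$$u_{t\tau}-u_{\tau t}=(\nabla_{LZ}K)Z-(\nabla_{KZ}L)Z+(K\nabla_ZL-L\nabla_ZK)Z+[K,L]\nabla_xu_x .$$
The last term forces $KL=LK$. In that case $K\nabla_ZL-L\nabla_ZK=(\nabla_ZL)K-(\nabla_ZK)L$, and $u_{t\tau}-u_{\tau t}$ is the left-hand side of \eqref{comm}.
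\end{pf}

\begin{defi}
Let $V_1,\dots,V_k$ be pairwise commuting operators, and let $\A$ be the bundle of algebras that they generate together with $\Id$. A vector field $e$ is \emph{cyclic} if $\A e=TM$. If there is one, the $V_j$ are \emph{jointly cyclic}. If moreover their flows commute, they form a \emph{jointly cyclic system}. The system is \emph{integrable} if it has $n$ pointwise linearly independent common symmetries.
\end{defi}

An operator that commutes with $\A$ and kills $e$ is zero. Hence $K\mapsto Ke$ is an isomorphism $\A\to TM$, and every operator commuting with $\A$ belongs to $\A$. The formula
$$(Ke)\circ(Le)=KLe$$
defines a commutative associative product $c$ with unity $e$, and $\A$ consists of the operators $X\circ$. The cyclic vectors are the invertible ones. Choosing another of them as $e$ multiplies the product by an invertible element.

\begin{thm}\label{thm:conn}
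Let $V_1,\dots,V_k$ be jointly cyclic, with cyclic vector field $e$. Their flows commute if and only if there is a connection such that
$$\nabla e=0,\qquad \dn V_1=\dots=\dn V_k=0 .$$
This connection is unique, and it is analytic if the data are.
\end{thm}

\begin{pf}
Sufficiency follows from Lemma \ref{lem:comm}. Conversely, suppose that the flows commute. Let $\nabla^0$ be the flat connection of a chart in which $e=\de_1$, and put $\Phi_j=d_{\nabla^0}V_j$. For a vector-valued bilinear form $B$ define
$$\delta_KB(Y,Z)=B(Y,KZ)-B(KY,Z).$$
If $\nabla=\nabla^0+S$ with $S$ symmetric, then $\dn K=d_{\nabla^0}K+\delta_KS$. So we must find a symmetric $S$ such that
\beq\label{Seq}
S(\cdot,e)=0,\qquad \delta_{V_j}S=-\Phi_j .
\eeq
The polarization of \eqref{comm} says that $\delta_{V_i}\Phi_j=\delta_{V_j}\Phi_i$.

Fix a point. Let $\lambda$ and $\mu$ be two $k$-tuples of variables, put $z_j=\mu_j-\lambda_j$, and let $\sigma$ be the involution of $\R[\lambda,\mu]$ exchanging $\lambda$ and $\mu$. A bilinear form $B$ defines a linear map $\hat B$ on $\R[\lambda,\mu]$ by
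$$\hat B\big(f(\lambda)g(\mu)\big)=B\big(f(V)e,\,g(V)e\big).$$
Since $e$ is cyclic, $\hat B$ determines $B$. The maps so obtained are those vanishing on the ideal generated by all $f(\lambda)$ and $f(\mu)$ with $f(V)=0$. The operation $\delta_{V_j}$ corresponds to multiplication of the argument by $z_j$. Therefore
\beq\label{cocycle}
\hat\Phi_j(\sigma q)=-\hat\Phi_j(q),\qquad \hat\Phi_j(z_iq)=\hat\Phi_i(z_jq).
\eeq

Write an arbitrary polynomial as $q=q(\lambda,\lambda)+\sum_jz_jq_j$, and set
$$\Sigma(q)=-\sum_j\hat\Phi_j(q_j).$$
The $z_j$ form a regular sequence, so two choices of the $q_j$ differ by $\sum_iz_ih_{ij}$ with $h_{ij}=-h_{ji}$. By \eqref{cocycle}, $\Sigma$ is well defined. It is the only linear map such that
\beq\label{Sigma}
\Sigma(f(\lambda))=0,\qquad \Sigma(z_jq)=-\hat\Phi_j(q)
\eeq
for all $f$ and $q$. These are equations \eqref{Seq}, so uniqueness is proved. It remains to show that $\Sigma$ comes from a symmetric bilinear form.

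Write $f(\mu)-f(\lambda)=\sum_jz_jf_j$. The left-hand side and the $z_j$ are odd under $\sigma$, so by averaging we may assume that $\sigma f_j=f_j$. Then $\hat\Phi_j(f_j)=0$ by \eqref{cocycle}, and so $\Sigma(f(\mu))=0$. Moreover,
$$\Sigma(\sigma(z_jq))=-\Sigma(z_j\,\sigma q)=\hat\Phi_j(\sigma q)=-\hat\Phi_j(q).$$
Thus $q\mapsto\Sigma(\sigma q)$ satisfies \eqref{Sigma} too, and coincides with $\Sigma$. Next, if $f(V)=0$, then
$$\Sigma(f(\lambda)q)=-\sum_j\hat\Phi_j(f(\lambda)q_j)=0,$$
and by symmetry $\Sigma(f(\mu)q)=0$. Hence $\Sigma=\hat S$, with $S$ a symmetric solution of \eqref{Seq}.

Finally, choose monomials $m_a$ such that the $m_a(V)e$ form a frame. The values of $S$ on this frame are values of the $\hat\Phi_j$ on fixed polynomials, so $S$ is as regular as the data.
\end{pf}

Following \cite{AL1}, we call $\nabla$ the \emph{natural connection} of the system.

\begin{cor}\label{cor:sym}
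The common symmetries of a jointly cyclic system are the sections $K$ of $\A$ such that $\dn K=0$. Any two of them have commuting flows.
\end{cor}

\begin{pf}
A common symmetry $K$ commutes with $\A$, so it is a section of $\A$. By uniqueness, the natural connection of $V_1,\dots,V_k,K$ is $\nabla$. The rest follows from Lemma \ref{lem:comm}.
\end{pf}

\section{The Haantjes tensor}

Let $\A$ be any bundle of commutative algebras of operators that contains $\Id$ and has a cyclic vector field $e$. We call a vector-valued $2$-form $\omega$ \emph{reducible} if
\beq\label{red}
\omega(Y,Z)=Z\circ E(Y)-Y\circ E(Z)
\eeq
for some operator $E$. This is equivalent to $\cyc Y_1\circ\omega(Y_2,Y_3)=0$. Indeed, \eqref{red} implies the latter identity, which for $Y_1=e$ gives back \eqref{red} with $E=\omega(\cdot,e)$. Reducibility does not depend on the choice of $e$.

We consider two conditions on a pair $(\A,\nabla)$, both required for all sections $K$ of $\A$:
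\begin{gather}
\cyc Y_1\circ\dn K(Y_2,Y_3)=0,\tag{H}\\
\cyc R(Y_1,Y_2)KY_3=0.\tag{C}
\end{gather}
The left-hand side of (C) is $\dn\dn K$. Both conditions are tensorial in $K$; for (H) this holds because $df\wedge K$ is reducible for every function $f$.

\begin{prop}\label{prop:H}
Suppose that {\rm(H)} holds for some connection. Then:

1. The Haantjes tensor of every section of $\A$ vanishes.

2. Condition {\rm(H)} holds for the natural connection of every jointly cyclic system generating $\A$.
\end{prop}

\begin{pf}
For $K\in\A$ put $(K\star\omega)(Y,Z)=\omega(KY,Z)+\omega(Y,KZ)$. If $\omega$ is reducible, so is $K\star\omega$, with $E$ replaced by $EK+KE$. Let $\nabla^0$ satisfy (H).

1. The Nijenhuis tensor of $K$ is
\begin{align*}
N(Y,Z)&=(\nabla^0_{KY}K)Z-(\nabla^0_{KZ}K)Y-K\,d_{\nabla^0}K(Y,Z)\\
&=\big(K\star d_{\nabla^0}K-d_{\nabla^0}(K^2)\big)(Y,Z),
\end{align*}
so it is reducible. Each of the two terms of \eqref{red} gives zero when substituted for $N$ in the Haantjes tensor
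$$N(KY,KZ)-KN(Y,KZ)-KN(KY,Z)+K^2N(Y,Z).$$

2. Let $\nabla=\nabla^0+S$ be the natural connection. The forms $\delta_{V_j}S=-d_{\nabla^0}V_j$ are reducible. The identity
$$2\,\delta_{KL}S=K\star\delta_LS+L\star\delta_KS$$
then shows that $\delta_KS$ is reducible for all $K\in\A$. Hence so is $\dn K=d_{\nabla^0}K+\delta_KS$.
\end{pf}

Thus (H) is a property of the bundle $\A$ alone. It holds, for instance, if $\A$ is constant in some coordinates.

\begin{cor}\label{cor:nec}
The natural connection of an integrable jointly cyclic system satisfies {\rm(H)} and {\rm(C)}. In particular, the Haantjes tensors of the $V_j$ and of all their common symmetries vanish.
\end{cor}

\begin{pf}
By Corollary \ref{cor:sym}, $\A$ has a frame of sections with $\dn K=0$. Both tensorial conditions hold on this frame.
\end{pf}

For $k=1$ the statement on the Haantjes tensor is the main theorem of \cite{AL2}.

\section{Integrability conditions and the hodograph method}

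In this section all the data are analytic. A curve is \emph{non-characteristic} if its velocity is a cyclic vector. A function $h$ is a \emph{conserved density} of $K$ if $d(K^*dh)=0$.

\subsection{Symmetries and conservation laws}

\begin{lem}\label{lem:CK}
For a vector function $\phi(u^1,\dots,u^n)$ let
$$E_a=\de_a\phi-P_a\de_1\phi-B_a\phi,\qquad a=2,\dots,n,$$
where $P_a$ and $B_a$ are analytic matrices. Suppose that for $a<b$, identically in $\phi$, the derivative $\de_bE_a$ is a linear combination of
$$E_a,\quad\de_1E_a,\quad E_b,\quad\de_1E_b,\quad\de_aE_b$$
with analytic matrix coefficients. Then any analytic datum on the $u^1$-axis extends to a unique analytic germ of solution of $E_2=\dots=E_n=0$.
\end{lem}

\begin{pf}
Let $M_b=\{u^{b+1}=\dots=u^n=0\}$. Suppose that $\phi$ is given on $M_{b-1}$ and satisfies $E_a=0$ for $a<b$. By the Cauchy--Kovalevskaya theorem it extends uniquely to a solution of $E_b=0$ on $M_b$. For $a<b$, the hypothesis restricted to $M_b$ expresses $\de_bE_a$ linearly in $E_a$ and $\de_1E_a$. Since $E_a=0$ on $M_{b-1}$, the uniqueness part of the same theorem gives $E_a=0$ on $M_b$. We conclude by induction on $b$.
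\end{pf}

\begin{prop}\label{prop:exist}
Let $(\A,\nabla)$ satisfy {\rm(H)} and {\rm(C)}.

1. Every analytic section of $\A$ along an analytic non-characteristic curve extends to a unique analytic germ of section $K$ of $\A$ with $\dn K=0$.

2. Every covector at a point is the differential of a common conserved density of all the sections $K$ with $\dn K=0$.
\end{prop}

\begin{pf}
1. Choose coordinates in which the curve is the $u^1$-axis. Since (H) does not depend on $e$, we may take $e=\de_1$. Write $K=X\circ$ and $\omega=\dn K$. The expressions
$$E_a=\omega(\de_a,\de_1)=\nabla_aX-\nabla_1(X\circ\de_a)$$
have the form required in Lemma \ref{lem:CK}. By (H),
$$\omega(\de_a,\de_b)=\de_b\circ E_a-\de_a\circ E_b ,$$
so $\omega$ vanishes if and only if all the $E_a$ do. By (C) we have $\dn\omega=0$. Evaluated on $(\de_a,\de_b,\de_1)$, this reads
$$\nabla_bE_a=\nabla_aE_b+\nabla_1(\de_b\circ E_a-\de_a\circ E_b).$$
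Hence Lemma \ref{lem:CK} applies.

2. For a $1$-form $\beta$ and an operator $K$,
\beq\label{dKb}
d(K^*\beta)(Y,Z)=(\nabla_Y\beta)(KZ)-(\nabla_Z\beta)(KY)+\beta(\dn K(Y,Z)).
\eeq
Put $E_Y(Z)=(\nabla_Y\beta)(Z)-(\nabla_e\beta)(Y\circ Z)$. Then $E_e=0$, and the $1$-forms $E_a=E_{\de_a}$ have the form required in Lemma \ref{lem:CK}. If $K\in\A$ and $\dn K=0$, then \eqref{dKb} becomes
$$d(K^*\beta)(Y,Z)=E_Y(KZ)-E_Z(KY).$$
This $2$-form is closed, whence
$$\de_b\big(E_a(Ke)\big)=\de_a\big(E_b(Ke)\big)+\de_1\big(E_a(K\de_b)-E_b(K\de_a)\big).$$
By part 1 there is a frame of such vector fields $Ke$, so Lemma \ref{lem:CK} gives a solution $\beta$ of $E_a=0$ with any prescribed initial value. For this solution all the forms $K^*\beta$ are closed, including $\beta$ itself.
\end{pf}

\subsection{The integrability criterion}

\begin{thm}\label{thm:main}
Let $V_1,\dots,V_k$ be an analytic jointly cyclic system, with natural connection $\nabla$. Near any point $p$ the following are equivalent.
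\begin{enumerate}
\item[(i)] The system is integrable.
\item[(ii)] Conditions {\rm(H)} and {\rm(C)} hold.
\item[(iii)] Every analytic section of $\A$ along an analytic non-characteristic curve through $p$ extends to a unique analytic common symmetry. Thus the symmetries depend on $n$ functions of one variable.
\item[(iv)] Condition {\rm(H)} holds, and in suitable coordinates all the flows $u_{t_j}=V_ju_x$ are systems of conservation laws.
\item[(v)] For every analytic non-characteristic curve $u_0(x)$ with $u_0(0)=p$ there is a common symmetry $W$ such that the analytic solution of $u_{t_j}=V_ju_x$, $u|_{t=0}=u_0$, is given by
\beq\label{hod}
W(u)=x\,\Id+\sum_jt_jV_j(u).
\eeq
\end{enumerate}
\end{thm}

\begin{pf}
The implication (i)$\Rightarrow$(ii) is Corollary \ref{cor:nec}. The implications (ii)$\Rightarrow$(iii) and (ii)$\Rightarrow$(iv) follow from Proposition \ref{prop:exist} and Corollary \ref{cor:sym}, and (iii)$\Rightarrow$(i) is clear.

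(iv)$\Rightarrow$(ii). Let $h$ be a common conserved density of the $V_j$. By \eqref{dKb}, every $V_j$ is self-adjoint for the symmetric form $\nabla dh$. Hence so is every element of $\A$, and $\nabla dh(Y,Z)=\nabla dh(e,Y\circ Z)$. For any section $K$ of $\A$, formula \eqref{dKb} now gives $d(K^*dh)=dh(\dn K)$. Taking the exterior derivative we obtain
$$0=\nabla dh\Big(e,\cyc Y_1\circ\dn K(Y_2,Y_3)\Big)+dh\Big(\cyc R(Y_1,Y_2)KY_3\Big).$$
The first term vanishes by (H). Since the differentials $dh$ span the cotangent spaces, (C) follows.

(iii)$\Rightarrow$(v). Let $W$ be any common symmetry. For fixed $(x,t)$ put $G=W-x\,\Id-\sum_jt_jV_j$. This is a section of $\A$, so \eqref{hod} amounts to the $n$ equations $G(u)e=0$. At a zero of $G$ the derivatives $\nabla_YG$ belong to $\A$, and $\dn G=0$ gives
\beq\label{Q}
\nabla_Y(Ge)=(\nabla_eG)Y=Q\circ Y,\qquad Q:=(\nabla_eG)e .
\eeq
Now choose $W$ with $W(u_0(x))=x\,\Id$. Differentiating at $x=0$, we find
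\beq\label{Q0}
Q\circ u_0'(0)=e ,
\eeq
so $Q$ is invertible at $p$. By the implicit function theorem, \eqref{hod} defines an analytic map $u(x,t)$ with $u(x,0)=u_0(x)$. Differentiation of \eqref{hod} gives $Q\circ u_x=e$ and $Q\circ u_{t_j}=V_je$. Therefore $u_{t_j}=V_ju_x$. The analytic solution of this Cauchy problem is unique.

(v)$\Rightarrow$(ii). The symmetry $W$ vanishes at $p$. By \eqref{Q} and \eqref{Q0}, the derivative of $We$ at $p$ in the direction $e$ is $u_0'(0)^{-1}$. Choose $n$ curves for which these vectors form a basis. The corresponding symmetries are independent at the points of the integral curve of $e$ through $p$ that are close to $p$ and different from it. By Corollary \ref{cor:nec}, (H) and (C) hold near those points. By analyticity they hold near $p$.
\end{pf}

\begin{rmk}
The proof of Theorem \ref{thm:conn} computes $\nabla$ by algebraic operations on the first derivatives of the data. Condition (ii) is therefore a finite test, which requires no integration.
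\end{rmk}

\section{$F$-manifolds with compatible connection}

\subsection{Existence of the flows}

For any product, any connection and any vector field $X$ we have
\beq\label{dX}
\dn(X\circ)(Y,Z)=(\nabla_Yc)(X,Z)-(\nabla_Zc)(X,Y)+Z\circ\nabla_YX-Y\circ\nabla_ZX .
\eeq

\begin{thm}\label{thm:F}
Let $(M,c,\nabla)$ be an analytic $F$-manifold with compatible connection, whose product has a unity. Along any analytic curve with invertible velocity, every analytic vector field extends to a unique analytic germ of solution of \eqref{adm}. The resulting commuting flows thus depend on $n$ functions of one variable. For each of them, the hodograph formula solves every analytic Cauchy problem with invertible $u_x$.
\end{thm}

\begin{pf}
Let $\A$ be the bundle of the operators $X\circ$. The unity is a cyclic vector field. By \eqref{scc} and \eqref{dX}, condition (H) holds and \eqref{adm} is the equation $\dn(X\circ)=0$. Applying $\dn$ to \eqref{dX} and using \eqref{scc}, we get
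\beq\label{twoforms}
\cyc R(Y_1,Y_2)(X\circ Y_3)=\cyc Y_3\circ R(Y_1,Y_2)X .
\eeq
So (C) is equivalent to \eqref{3rc}, as already observed in \cite{LPR}. The first claim now follows from Proposition \ref{prop:exist}. Any solution of \eqref{adm}, together with $n$ independent ones, defines an integrable jointly cyclic system. The last claim follows by applying Theorem \ref{thm:main} to it.
\end{pf}

\subsection{The converse problem}

Let us now start from a jointly cyclic system. Its product and its natural connection depend on the choice of $e$. Since $\nabla e=0$, the tensor $\dot c={\rm Lie}_e\,c$ equals $\nabla_ec$.

\begin{prop}\label{prop:tw}
If the natural connection satisfies {\rm(H)}, then
\beq\label{tw}
(\nabla_Yc)(X,Z)-(\nabla_Zc)(X,Y)=Y\circ\dot c(X,Z)-Z\circ\dot c(X,Y).
\eeq
If the system is integrable, the following are equivalent:
\begin{enumerate}
\item[(a)] $c$ satisfies the Hertling--Manin condition;
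\item[(b)] the flow of the vector field $e$ preserves $\A$;
\item[(c)] $(M,c,\nabla)$ is an $F$-manifold with compatible connection.
\end{enumerate}
\end{prop}

\begin{pf}
By (H) and \eqref{dX}, the left-hand side of \eqref{tw} is a reducible $2$-form in $(Y,Z)$. Its value at $Z=e$ is $-\dot c(X,Y)$, and this proves \eqref{tw}.

The pair $(\A,e)$ determines $c$, and $c$ determines $\A$. Hence (b) is equivalent to $\dot c=0$, which is a consequence of (a) \cite[Section 2]{LPR}. If $\dot c=0$, then \eqref{tw} gives \eqref{scc}, and Corollary \ref{cor:nec} together with \eqref{twoforms} gives \eqref{3rc}. Finally, \eqref{scc} implies the Hertling--Manin condition \cite{hert}.
\end{pf}

On a given $F$-manifold with unity, then, every integrable jointly cyclic system of flows $u_t=X\circ u_x$ comes from a compatible connection. The remaining question is whether $e$ can always be chosen so as to satisfy (b). This can fail at singular points already for $n=2$ \cite{AL2}. At generic points the answer depends on the dimension.

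\begin{thm}\label{thm:four}
Consider analytic integrable jointly cyclic systems with $n$ components.

1. If $n\le4$, then near every point of a dense open set $\A$ is constant in suitable smooth coordinates. Consequently, the system comes from an $F$-manifold with compatible connection there.

2. For every $n\ge5$ there is such a system for which no cyclic vector field, on any open set, yields a product satisfying the Hertling--Manin condition.
\end{thm}

\begin{pf}
Part 2 is proved in Section \ref{ex:five}. In part 1, the second claim follows from the first by applying Proposition \ref{prop:tw} to a constant cyclic $e$.

A real commutative algebra with unity of dimension at most $4$ either has one generator or belongs to the following list, where $\m$ denotes the maximal ideal:
\begin{enumerate}
\item[(A)] $\R\oplus\m$ with $\m^2=0$ and $n=3,4$;
\item[(B)] the product of $\R$ with the three-dimensional algebra of type (A);
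\item[(C$'$)] $\R\oplus\m$ with $n=4$, $\dim\m^2=1$ and $\m^3=0$.
\end{enumerate}
There are finitely many isomorphism classes, and each is a locally closed orbit in the space of structure constants. So the class of $\A$ is locally constant on a dense open set. We work on this set, where $\A$ is locally conjugate to a constant algebra by a matrix function.

Suppose that $\A$ has one generator $L$. Then $L$ is $\mathfrak{gl}$-regular of constant Jordan type, and its Haantjes tensor vanishes by Corollary \ref{cor:nec}. By \cite[Theorem A]{BKM3}, in suitable coordinates such an operator is a polynomial, with variable coefficients, in a constant matrix. Hence $\A$ is constant.

For the other cases we first prove that, if a $1$-form $\alpha$ is a character of the tangent algebras, then $\ker\alpha$ is integrable. Write $C_Y=Y\circ$ and $\dot C_Y=\dot c(\cdot,Y)$. Let $\pi\in\A$ be the projector onto the local factor corresponding to $\alpha$, and let $m$ be its rank, so that $m\,\alpha(Y)=\tr(\pi C_Y)$. The derivatives of $\pi$ exchange its image and its kernel, so $\tr((\nabla_Z\pi)C_Y)=0$. Then \eqref{tw} gives
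$$m\,d\alpha(Y,Z)=\tr(\pi C_Y\dot C_Z)-\tr(\pi C_Z\dot C_Y).$$
Since $\A$ is conjugate to a constant algebra, $\dot C_Z\in[T,C_Z]+\A$ for some operator $T$. If $\alpha(Y)=0$, then $\pi C_Y$ is a nilpotent element of $\A$, and therefore $\tr(\pi C_Y\dot C_Z)=0$. Thus $d\alpha$ vanishes on $\ker\alpha$, as required.

\emph{Case} (A). Write $\ker\alpha=\ker ds$ and complete $s$ to coordinates $(s,y^a)$. Then $\A$ is spanned by $\Id$ and the $\de_{y^a}\otimes ds$.

\emph{Case} (B). Let $\ker dr$ and $\ker ds$ be the kernels of the characters of the factors of dimensions $1$ and $3$. Complete $r,s$ to a chart by two functions $y^1,y^2$ that are constant along the line field of the first factor. Then $\A$ is spanned by $\Id$, $\de_r\otimes dr$ and the $\de_{y^a}\otimes ds$.

\emph{Case} (C$'$). Choose coordinates $(s,y^1,y^2,w)$ such that $\m=\ker ds$ and $\de_w$ spans $\m^2$, and take $e=\de_s$. With indices $a,b,c,d$ referring to $y^1,y^2$, we have
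$$\de_a\circ\de_b=g_{ab}\,\de_w,\qquad \de_w\circ\m=0 .$$
The tensor $\dot c$ takes values in $\m^2$, so the right-hand side of \eqref{tw} vanishes for $Y,Z\in\m$. Put $h_{ab}=\Gamma^s_{ab}$ and $P^c_a=\Gamma^c_{aw}$, where $\Gamma$ denotes the Christoffel symbols. The $y^c$-component of $(\nabla_ac)(\de_d,\de_b)=(\nabla_bc)(\de_d,\de_a)$ is
$$g_{db}P^c_a-g_{da}P^c_b=h_{ad}\delta^c_b-h_{bd}\delta^c_a .$$
Contracting $c$ with $b$, we get $h_{ad}=g_{db}P^b_a-g_{ad}\tr P$. The $w$-component of $(\nabla_wc)(\de_b,\de_a)=(\nabla_ac)(\de_b,\de_w)$ is
$$\de_wg_{ab}+\Gamma^w_{ww}g_{ab}=g_{ac}P^c_b-h_{ab} .$$
Since $h$ is symmetric, the right-hand side equals $g_{ab}\tr P$. Hence the conformal class of $g$ does not depend on $w$.

Now $g$ is a binary form of constant rank and signature. A change of $y^1,y^2$ depending on the parameter $s$ therefore makes it proportional to a constant form: use isothermal coordinates, null coordinates, or coordinates adapted to the kernel. A change of $w$ removes the factor. These changes alter $\de_s$ by an element of $\m$, which does not affect the product on $\m$ because $\m^3=0$. In the new coordinates $c$ is constant.
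\end{pf}

\section{Systems without a cyclic vector}

Let $J$ be an arbitrary constant $n\times n$ matrix, and put $A=\R[J]$ and $r=\dim A$. We consider an analytic system \eqref{sys} such that $V(u)$ is a generator of $A$ for every $u$. This includes diagonal systems with repeated eigenvalues of constant multiplicities. It also allows any number of Jordan blocks for each eigenvalue. If $r<n$, there is no cyclic vector.

An analytic initial datum $u_0(x)$ extends to a function of a small argument $\tau\in A$:
$$U(\tau)=\sum_{m\ge0}\frac{\tau^m}{m!}\,u_0^{(m)}(0).$$
We have $U(x\,\Id)=u_0(x)$ and $dU_\tau(a)=a\,\xi(\tau)$, where $\xi$ is the analogous extension of $u_0'$. So the solution of the Cauchy problem is $u=U(\tau(x,t))$, where $\tau$ solves the \emph{reduced system}
\beq\label{reduced}
\tau_t=V(U(\tau))\,\tau_x,\qquad\tau(x,0)=x\,\Id .
\eeq
This system has $r$ components and the cyclic vector $\Id$, and its initial curve is always non-characteristic.

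Denote by $V'(Y)\in A$ the derivative of $V$ along $Y$. We define a connection $D=d+\Gamma$ on the trivial bundle with fibre $A$ by
\beq\label{D}
\Gamma_Y(V^m)=-\sum_{i+j=m-1}V^i\,V'(V^jY),\qquad 0\le m<r .
\eeq
Let $\mathcal F$ be its curvature.

\begin{thm}\label{thm:single}
The reduced systems are integrable for all $u_0$ if and only if
\beq\label{Fcond}
\cyc a_1\,\mathcal F(a_2\xi,a_3\xi)\,b=0\qquad\text{for all }a_1,a_2,a_3,b\in A,\ \xi\in\R^n .
\eeq
In this case every analytic solution of \eqref{sys} is locally given by
$$u=U(\tau),\qquad W(\tau)=x\,\Id+t\,V(U(\tau)),$$
where $W$ is a symmetry of the reduced system. Condition \eqref{Fcond} holds whenever \eqref{sys} can be written as a system of conservation laws.
\end{thm}

\begin{pf}
Since $dU$ is $A$-linear, $U^*D$ is the connection that \eqref{D} associates with the reduced system. Its curvature is $(a_2,a_3)\mapsto\mathcal F(a_2\xi,a_3\xi)$, and the point $u_0(0)$ and the vector $\xi(0)$ are arbitrary. For the first claim it is therefore enough to show that a system on $M=A$ is integrable if and only if $\cyc a_1\mathcal F(a_2,a_3)=0$.

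Let $\nabla$ be the natural connection of such a system, with $e=\Id$. It satisfies (H) by Proposition \ref{prop:H}, and hence \eqref{scc} by \eqref{tw}. By Theorem \ref{thm:main} and \eqref{twoforms}, the system is integrable if and only if $\cyc a_1R(a_2,a_3)=0$.

We now compare $D$ with $\nabla$. Telescoping the sum in \eqref{D} gives
$$\Gamma_{VZ}W-V\,\Gamma_ZW=W\,V'(Z)-V'(WZ)$$
for all $W\in A$. It follows that the left-hand side of \eqref{comm}, computed for $K=V$ and $L=W\circ$ with the flat connection, is
$$(V\,D_ZW-D_{VZ}W)\,Z .$$
Take a vector field $W$ with $\nabla W=0$ at a given point. By \eqref{dX} and Lemma \ref{lem:comm}, this expression vanishes at that point. So $D_{VZ}W=VD_ZW$ there for invertible $Z$, and hence for all $Z$. As $V$ generates $A$, we get $D_ZW=Z\,D_eW$ at the point. Since $D-\nabla$ is a tensor, this proves that
$$D_ZW=\nabla_ZW+Z\,\phi(W)$$
for some operator $\phi$. Consequently
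$$\mathcal F(Y,Z)W-R(Y,Z)W=\dn\big(\phi(W)\circ\big)(Y,Z)+Y\phi(D_ZW)-Z\phi(D_YW).$$
The right-hand side is reducible, so $\mathcal F$ and $R$ have the same cyclic sums. The first claim is proved, and the second follows from Theorem \ref{thm:main}(v).

Finally, suppose that \eqref{sys} has $n$ independent conserved densities. For $\xi$ in a dense subset of $\R^n$, the map $a\mapsto a\xi$ is injective on $A$. If $u_0'(0)$ is such a vector, then $U$ is an immersion, and the densities pull back to $r$ independent conserved densities of \eqref{reduced}. By Theorem \ref{thm:main}(iv) the reduced system is integrable. So \eqref{Fcond} holds for these $\xi$, and by continuity for all $\xi$.
\end{pf}

\section{Three examples}

\subsection{An integrable system that comes from no $F$-manifold}\label{ex:five}

We prove part 2 of Theorem \ref{thm:four}. Take coordinates $(s,y^1,y^2,y^3,w)$ and an analytic function $\psi(s,y)$, and write $\psi_a=\de\psi/\de y^a$. Consider the operators
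$$K_0=\Id,\qquad K_a=\de_a\otimes ds+\de_w\otimes d\psi_a\quad(a=1,2,3),\qquad K_4=\de_w\otimes ds .$$
They commute, since $K_aK_b=\psi_{ab}K_4$ and $K_aK_4=K_4K_a=0$. They are Jacobian matrices, so their flows commute by Lemma \ref{lem:comm}. The vector field $\de_s$ is cyclic. Hence they form an integrable jointly cyclic system.

The bundle $\A$ determines $\m\,TM=\ker ds$ and the line field $\m^2TM=\R\,\de_w$. It also determines the conformal class of $g=\psi_{ab}\,dy^ady^b$ on the quotient of these two distributions. A flow preserving $\A$ therefore descends to the space of $(s,y)$, where it maps the slices $s=\text{const}$ conformally to one another.

On the domain $s>1$, $y^1>0$, put $\rho=(y^1)^{1/(2s)}$ and $\theta=y^2/y^1$, and choose
$$\psi=h(s,y^1)+\frac{(y^2)^2}{2y^1}+\frac{(y^3)^2}{2},\qquad\de_1^2h=(\de_1\rho)^2 .$$
On each slice,
$$g=d\rho^2+\rho^{2s}d\theta^2+(dy^3)^2 .$$
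This is the product of a line with a surface $(\Sigma,g_\Sigma)$ of curvature $\kappa=-s(s-1)/\rho^2$. Its Schouten tensor is $\frac\kappa2\big(g_\Sigma-(dy^3)^2\big)$, so its Cotton tensor $C$ has norm $|C|=|d\kappa|=2s(s-1)/\rho^3$. In dimension three the Cotton tensor is conformally invariant. Hence the metric
$$|C|^{2/3}g=\big(2s(s-1)\big)^{2/3}\Big(d\eta^2+e^{2(s-1)\eta}d\theta^2+e^{-2\eta}(dy^3)^2\Big),\qquad\eta=\log\rho,$$
depends only on the conformal class of $g$. Its scalar curvature is
$$-2\,(s^2-3s+3)\,\big(2s(s-1)\big)^{-2/3},$$
a non-constant analytic function of $s$ alone. Every vector field whose flow preserves $\A$ is thus tangent to the slices, and cannot be cyclic. By Proposition \ref{prop:tw}, no choice of $e$ gives an $F$-manifold.

For $n>5$, take the product with $\R^{n-5}$ and add the operators $\de_{z^i}\otimes dz^i$ of the new coordinates. A flow preserving $\A$ preserves its idempotents, so it projects to the first factor and the same argument applies.

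\subsection{A smooth $F$-manifold with too few flows}

We show that Theorem \ref{thm:F} is false in the smooth category, even in the weak form asserting the existence of $n$ independent solutions of \eqref{adm}. The mechanism is that of Lewy's equation \cite{Lewy}.

Let $M=\R\times\mathbb C$, with coordinates $(s,w)$, and write tangent vectors as pairs $(a,z)$ with $a\in\R$ and $z\in\mathbb C$. Let $\gamma(s)$ be a smooth real function that is not analytic near $0$. For $Y_i=(a_i,z_i)$ set
\begin{gather*}
Y_1\circ Y_2=(a_1a_2,\ a_1z_2+a_2z_1+wz_1z_2),\\
\nabla_{Y_1}Y_2=Y_1(Y_2)+(0,\gamma z_1z_2).
\end{gather*}
The product is commutative and associative, with unity $e=(1,0)$, and the connection is torsionless. We find
\begin{gather*}
(\nabla_{Y_1}c)(Y_2,Y_3)=\big(0,(1-\gamma w)z_1z_2z_3\big),\\
R(Y_1,Y_2)(a,z)=\big(0,\gamma'(a_1z_2-a_2z_1)z\big).
\end{gather*}
Condition \eqref{scc} is clear. Condition \eqref{3rc} holds because $\cyc(a_3+wz_3)(a_1z_2-a_2z_1)=0$. So $M$ is an $F$-manifold with compatible connection.

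\begin{prop}
Every smooth solution $X=(a,z)$ of \eqref{adm} near the origin satisfies ${\rm Im}\,z(0,0)=0$.
\end{prop}

\begin{pf}
The system is $\nabla_YX=Y\circ\nabla_eX$, that is,
$$a=a(s),\qquad z_{\bar w}=0,\qquad z_w-wz_s+\gamma z=a'(s).$$
As $\gamma$ and $a$ are real, $\overline{z(s,\bar w)}$ solves the same equations. The difference $\zeta=z(s,w)-\overline{z(s,\bar w)}$ is holomorphic in $w$ and satisfies $\zeta_w-w\zeta_s+\gamma\zeta=0$.

Suppose that $\zeta(0,0)\neq0$, and expand $\log\zeta=\sum_k\ell_k(s)w^k$. Then $\ell_1=-\gamma$ and $(k+1)\ell_{k+1}=\ell_{k-1}'$ for $k\ge1$. Therefore
$$\gamma^{(m)}=-(2m+1)!!\;\ell_{2m+1}.$$
Cauchy's estimates give $|\ell_k(s)|\le B\varepsilon^{-k}$ for some $B,\varepsilon>0$, uniformly for small $s$. Hence $|\gamma^{(m)}|\le B\,2^m(m+1)!\,\varepsilon^{-2m-1}$ near $0$. So $\gamma$ is analytic near $0$, a contradiction.
\end{pf}

We do not know whether a smooth $F$-manifold with unity and compatible connection always has $n$ independent solutions of \eqref{adm} near its generic points.

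\subsection{A product without unity}

The definition in \cite{LPR} does not require a unity, but Theorem \ref{thm:F} does. Near the origin of $\R^5$, with coordinates $(r^1,r^2,r^3,w^1,w^2)$, let
$$(v^1,v^2,v^3)=(r^2+r^3,\,1,\,-1),\qquad g_1=\sum_i(dr^i)^2,\qquad g_2=\sum_iv^i(dr^i)^2 ,$$
and define
$$Y\circ Z=g_1(Y,Z)\,\de_{w^1}+g_2(Y,Z)\,\de_{w^2}.$$
All triple products vanish, so the product is associative. Let the only non-zero Christoffel symbols be the following ones, whose indices refer to the $r^i$:
$$\Gamma^1_{1j}=\Gamma^1_{j1}=\Gamma^j_{11}=\frac1{v^1-v^j},\qquad j=2,3 .$$
A direct check shows that $\nabla g_1$ and $\nabla g_2$ are totally symmetric, which is \eqref{scc}. It follows that, for every vector field $X$ and $l=1,2$,
$$d\big(g_l(X,\cdot)\big)(Y,Z)=g_l(\nabla_YX,Z)-g_l(\nabla_ZX,Y).$$
Taking the exterior derivative of this identity gives \eqref{3rc}. We thus have an analytic $F$-manifold with compatible connection.

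System \eqref{adm} says that both forms $g_l(X,\cdot)$ are closed. This implies
$$\de_2\big((1-v^1)X^1\big)=0,\qquad\de_3\big((1+v^1)X^1\big)=0 .$$
If $X^1$ were non-zero on an open set, we would have $\de_2\de_3\log\frac{1+v^1}{1-v^1}=0$ there. But this derivative equals $4v^1/(1-(v^1)^2)^2$, which vanishes on no open set. Hence $X^1=0$ for every solution, and there is no open set with $n$ pointwise independent solutions.

\end{document}
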